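\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\EE{\mathcal E}
\def\cA{\mathcal A}
\def\g{\mathfrak g}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\bw{\mathbf w}
\def\bu{\mathbf u}
\def\GL{{\rm GL}}
\def\As{{\rm As}}
\def\soc{{\rm soc}}
\def\ct{{\rm ct}}
\def\Res{{\rm Res}}
\def\hra{\hookrightarrow}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Residual Eisenstein cohomology of unitary groups]{Residual Eisenstein cohomology of unitary groups for arbitrary cuspidal supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

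\begin{abstract}
Let $U(V)$ be the unitary group of a hermitian space for a quadratic extension $E/F$ of number fields. For every parabolic $F$-subgroup and every cuspidal support on its Levi factor, we decide whether there is non-zero residual Eisenstein cohomology. The criterion involves central Rankin--Selberg values and finitely many local conditions; the latter are void if the base change is generic. The residual classes begin in an explicit degree. There they exhaust the corresponding summand of automorphic cohomology, and below it this summand vanishes. This extends and sharpens a theorem of Grobner for maximal parabolic subgroups and generic base change.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent The cohomology of the congruence subgroups of a reductive group splits into summands indexed by cuspidal supports, \cite{FS}. Such a summand may contain classes represented by square-integrable residues of Eisenstein series. To find out whether it does, one has to decide whether such residues exist, which is an arithmetic question, and whether their classes survive in the cohomology of the space of all automorphic forms. We answer both questions for unitary groups.

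Let $E/F$ be any quadratic extension of number fields, let $G_n=U(V_n)$ be the unitary group of any non-degenerate hermitian space of dimension $n$, and fix an irreducible algebraic coefficient module $\EE$. For a cuspidal support $\varphi$ on a proper parabolic subgroup, let $\cA_\varphi$ be the space of automorphic forms with support $\varphi$ and $\cA^2_\varphi$ its subspace of square-integrable forms. The {\it residual Eisenstein cohomology} of $\varphi$ is the image of
$$r^q_\varphi: H^q(\g,K,\cA^2_\varphi\otimes\EE)\longrightarrow H^q(\g,K,\cA_\varphi\otimes\EE).$$
Grobner, \cite[\S4.2]{Gro26}, considers supports $\tau\nu^s\otimes\sigma$ on a maximal Levi subgroup $\GL_k\times G_{n-2k}$, where $\nu=|\det|$ and $\sigma$ has generic base change. He determines when the Eisenstein series has a pole, which can only happen for $s=\frac12,1$. He shows that in this case $r^q_\varphi$ is injective and non-zero in the lowest degree in which its source is non-zero.

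We remove both hypotheses, and we replace injectivity by bijectivity. Let $\varphi$ be arbitrary, and let $\sigma$ be its component on the unitary factor $G_{n_0}$ of the Levi subgroup. The base change of $\sigma$ is an isobaric sum $\tau_1[a_1]\boxplus\dots\boxplus\tau_l[a_l]$ of Speh representations, with distinct cuspidal representations $\tau_i$ of $\GL_{k_i}(\A_E)$. We allow further terms with $a_i=0$, provided that $L^S(s,\tau_i,\As^{(-1)^n})$ has a pole at $s=1$. We call $\varphi$ {\it admissible} if it is represented by
$$\bigotimes_{i=1}^l\Big(\tau_i\nu^{\frac{a_i+1}2}\otimes\tau_i\nu^{\frac{a_i+3}2}\otimes\dots\otimes\tau_i\nu^{\frac{b_i-1}2}\Big)\otimes\sigma$$
for some integers $b_i\in a_i+2\Z_{\geq0}$. In this case we put
\begin{equation}\label{eq:q}
\begin{split}
q(\varphi):=q_{min}(\sigma_\infty)&+\frac{[F:\Q]}4\Big(n^2-n_0^2-\sum_i k_i(b_i^2-a_i^2)\Big)\\
&+|S^{\sf sp}_\R|\sum_i\Big\lfloor\frac{k_i}2\Big\rfloor\frac{b_i-a_i}2 .
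\end{split}
\end{equation}
Here $q_{min}$ is the lowest degree of non-zero cohomology, and $S^{\sf sp}_\R$ is the set of real places of $F$ which split in $E$. Our main result, Thm.\ \ref{thm:main}, reads as follows.

\begin{thm*}
If $\varphi$ is not admissible, then $\cA^2_\varphi=0$. Let $\varphi$ be admissible. Then $\cA_\varphi$ has no cohomology below degree $q(\varphi)$, and $r_\varphi^{q(\varphi)}$ is an isomorphism. It is non-zero if and only if
$$L(\tfrac12,\tau_i\times\tau_j^\vee)\neq0\quad\text{whenever}\quad a_i<a_j\leq b_j<b_i\ \text{ and }\ a_i\not\equiv a_j \bmod 2,$$
and the local condition $({\rm L}_v)$ of Sect.\ \ref{sect:spectrum} holds at every finite place $v$. In this case $\cA^2_\varphi$ is a multiple of one irreducible representation, with the same multiplicity as $\sigma$ has in the cuspidal spectrum. Otherwise $\cA^2_\varphi=0$.
\end{thm*}

Condition $({\rm L}_v)$ is a finite combinatorial test on the Langlands data of $\sigma_v$ and of the $\tau_{i,v}$. It holds at all split places and at almost all places. If $\sigma$ has generic base change, it holds everywhere, so that for every parabolic subgroup the criterion then consists of central values alone. In general it cannot be omitted, see Sect.\ \ref{sect:examples}.

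The proof has three parts. Locally, we show that the order of the pole of a standard intertwining operator for a unitary group equals that of an operator for a general linear group, which can be read off from Jacquet modules (Prop.\ \ref{prop:reduction}). No parametrization of local Arthur packets at the finite places and no case of the Ramanujan conjecture is needed. Globally, we show that all of $\cA^2_\varphi$ is obtained by taking residues in one prescribed order (Prop.\ \ref{prop:adjoint} and Lem.\ \ref{lem:order}); this is what separates the global from the local conditions. Finally, we show that $\cA_\varphi$ has no cochains below degree $q(\varphi)$, and that its cocycles in that degree are square-integrable.

Apart from \cite{Gro26}, the closest earlier work is that of M\oe glin, \cite{Moe08,Moe10,Moe11}, on orthogonal and symplectic groups. Building residual representations by enlarging one block of the parameter at a time is her idea, as is the use of operators normalized by the Arthur parameter, whose holomorphy she proved from her construction of the packets. Our Prop.\ \ref{prop:local} and Prop.\ \ref{prop:step} are unitary counterparts of her results, with a different local proof. Families of residues with generic $\sigma$, including unitary groups, were treated in \cite{JLZ,JZ}. The use of $K$-types to prove injectivity in the lowest degree goes back to Rohlfs--Speh, \cite{RS}; see also \cite{Gro14,CKT}. In \cite{Gro13} automorphic cohomology is described below a certain degree by means of Franke's filtration, and \cite{Mun} proves a vanishing theorem in a higher degree. We do not determine $r^q_\varphi$ for $q>q(\varphi)$ when $\cA^2_\varphi\neq0$.

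Like \cite{Gro26}, we rely on the endoscopic classification, \cite{Mok,KMSW,CZ,AGIKMS}, and hence on the twisted weighted fundamental lemma, for which see \cite{HD}. It enters only through Thm.\ \ref{thm:BC}. We do not assume a multiplicity formula for non-generic parameters of non-quasisplit groups.

\section{Preliminaries and notation}

\subsection{Groups}
Let $G=G_n$. We write $G_m$ for the unitary group of the $m$-dimensional space in the Witt class of $V_n$, and $P_k\subset G_m$ for the standard parabolic subgroup with Levi factor $\Res_{E/F}\GL_k\times G_{m-2k}$. Normalized parabolic induction is denoted by $\times$ for general linear groups and by $\rtimes$ for unitary groups. The conjugate dual of $\tau$ is $\tau^*$, and $BC$ is the standard base change. If $v$ splits into $w,\bar w$, then $G_m(F_v)\cong\GL_m(E_w)$, an irreducible representation of $\GL_k(E_v)$ is a pair $\theta=\theta_w\otimes\theta_{\bar w}$, and $\theta\rtimes\pi=\theta_w\times\pi\times\theta_{\bar w}^\vee$.

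Let $\g$ be the complexified Lie algebra of $G_\infty$, and $K$ the identity component of a maximal compact subgroup. Automorphic forms are $K$-finite. We abbreviate the $(\g,K)$-cochains and the $(\g,K)$-cohomology of $X\otimes\EE$ by $C^q(X)$ and $H^q(X)$. An infinitesimal character for $G_m$ or $\GL_m/E$ is given by $m$ complex numbers at each embedding of $E$. It is {\it regular algebraic} if at each embedding they are distinct and lie in $\frac{m-1}2+\Z$.

\subsection{Langlands data}
An essentially square-integrable representation $\Delta$ of a general linear group over a local field has an exponent $e(\Delta)\in\R$, such that $\Delta\nu^{-e(\Delta)}$ is unitary. Every irreducible representation $\xi$ is the unique irreducible subrepresentation $L(\Delta_1,\dots,\Delta_t)$ of a product $\Delta_1\times\dots\times\Delta_t$ with $e(\Delta_1)\leq\dots\leq e(\Delta_t)$. We call $\xi$ {\it negative} if all $e(\Delta_j)<0$. In general we let $\omega(\xi)$ be the representation formed from those $\Delta_j$ with $e(\Delta_j)<0$. A generic $\xi$ equals the product of its {\it factors} $\Delta_j$; if it is also unitary, then $|e(\Delta_j)|<\frac12$.

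Likewise, an irreducible unitary representation $\pi$ of $G_m(F_v)$ is the unique irreducible subrepresentation of
$$\omega(\pi)\rtimes\pi^{\rm t}\ \subseteq\ I(\pi):=\Delta_1\times\dots\times\Delta_t\rtimes\pi^{\rm t},$$
where $\omega(\pi)=L(\Delta_1,\dots,\Delta_t)$ is negative and $\pi^{\rm t}$ is tempered. We call modules of the form $I(\pi)$ {\it costandard}. At a split place there is one list of $\Delta$'s for $w$ and one for $\bar w$; they have the same total degree, since $\pi$ is unitary. One has $\omega(\pi)=\omega(BC(\pi))$.

\subsection{Base change}\label{sect:BC}
For a unitary cuspidal representation $\tau$ of $\GL_k(\A_E)$, let $\tau[b]$ be the square-integrable representation of $\GL_{kb}(\A_E)$ with cuspidal support $\tau\nu^{-(b-1)/2},\dots,\tau\nu^{(b-1)/2}$. These exhaust the discrete spectrum, \cite{MW89}.

Suppose that $\psi=\boxplus_i\tau_i[b_i]$ has regular algebraic infinitesimal character. At each embedding its entries form pairwise disjoint {\it strings} $\alpha-\frac{b_i-1}2,\dots,\alpha+\frac{b_i-1}2$, whose centres $\alpha$ are the entries for $\tau_i$. Hence the $\tau_i$ are distinct. At an archimedean place $w$ their exponents lie in $\frac12\Z\cap(-\frac12,\frac12)$, so $\tau_{i,w}$ is tempered, with central character trivial on $\R_{>0}$. For $i\neq j$, the function $L(s,\tau_{i,w}\times\tau_{j,w}^\vee)$ is a product of factors $\Gamma_\C(s+|\alpha-\alpha'|)$. As the strings are disjoint,
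\begin{equation}\label{eq:gamma}
L(s,\tau_{i,w}\times\tau_{j,w}^\vee)\ \text{ is holomorphic for }\ \Re e(s)>-\tfrac{b_i+b_j}2 .
\end{equation}

\begin{thm}\label{thm:BC}
Let $\Pi$ be an irreducible square-integrable automorphic representation of $G_m(\A_F)$ with regular algebraic infinitesimal character. There is a unique $\psi=\psi(\Pi)=\boxplus_i\tau_i[b_i]$ with $BC(\Pi_v)=\psi_v$ for almost all $v$. It has the following properties.
\begin{enumerate}
\item $\tau_i\cong\tau_i^*$, and $L^S(s,\tau_i,\As^{(-1)^{m+b_i}})$ has a pole at $s=1$. If all $b_i=1$, then $BC(\Pi_v)=\psi_v$ for all $v$.
\item $\psi_\infty$ has the infinitesimal character of $\Pi_\infty$, and $\Pi_v\cong\psi_w$ at every split place.
\item At an inert real place, $\Pi_v$ is a module $A_{\mathfrak q}(\lambda)$ whose Levi subgroup $\prod_\alpha U(p_\alpha,q_\alpha)$ has one factor for each string of $\psi$, the length of the string being $p_\alpha+q_\alpha$.
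\item Let $v$ be finite and non-split. If $\kappa\otimes\pi'$ is an irreducible constituent of the Jacquet module of $\Pi_v$ along $P_d$, then some $\kappa\otimes\xi$ is a constituent of the Jacquet module of $\psi_v$ of type $(d,m-d)$.
\end{enumerate}
\end{thm}
\begin{proof}
Existence and (1) are \cite[Thms.\ 2.1, 2.6]{CZ}, and uniqueness is \cite{JS}. For the rest we use the $\psi$-part of the stabilized trace formula of $G_m$, \cite[\S3.3]{KMSW}, together with the stable multiplicity formula, \cite[Thm.\ 5.1.2]{Mok}. They express $I_{disc,\psi}$ as a finite linear combination of products $\prod_vT_v(\psi',\psi'')$, where $\psi=\psi'\boxplus\psi''$. Here $T_v(\psi',\psi'')$ is the endoscopic transfer, from a product of two quasisplit unitary groups, of the stable virtual characters whose twisted transfers are $\psi'_v$ and $\psi''_v$. (We absorb the characters defining the $L$-embeddings into the twisted transfers.)

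A proper Levi subgroup contributes to $I_{disc,\psi}$ only through representations fixed by a non-trivial Weyl element, and these have singular infinitesimal character. So the part of $I_{disc,\psi}$ with the infinitesimal character of $\Pi$ is the character of a subrepresentation of the discrete spectrum which contains $\Pi$. In particular it is non-zero. As transfer respects infinitesimal characters, this gives the first claim of (2) and shows that this part is all of $I_{disc,\psi}$. Now fix, away from $v$, a test function $g*g^*$ which does not annihilate $\Pi^v$. We obtain a combination $\Theta$ of irreducible characters of $G_m(F_v)$ with non-negative coefficients, which contains $\Pi_v$ and lies in the span of the $T_v(\psi',\psi'')$.

If $v$ splits, each $T_v$ is a multiple of the character of $\psi_w$, which proves (2). If $v$ is real and inert, each $T_v$ is a combination of the modules in (3), by \cite{AJ,AMR,MR}.

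In (4), positivity shows that $\kappa\otimes\pi'$ occurs in the Jacquet module of $\Theta$, hence in that of some $T_v(\psi',\psi'')$. Ordinary and twisted transfer commute with Jacquet modules, \cite{Hir}, \cite[App.\ C]{Xu}. In the ordinary case this says that the Jacquet module of a transfer along $P_d$ is the sum, over $d=d'+d''$, of the transfers of the Jacquet modules along $P_{d'}\times P_{d''}$; on the general linear factors, transfer is parabolic induction. So $\kappa$ is a constituent of some $\kappa'\times\kappa''$, where $\kappa'$ and $\kappa''$ occur as first factors in the Jacquet modules of the two stable characters. In the twisted case it says that the Jacquet module along $P_{d'}$ of the first stable character transfers to the twisted character of the Jacquet module of $\psi'_v$ of type $(d',*,d')$. This transfer is injective, \cite[Prop.\ 3.1.1]{Mok}. Hence $\kappa'$ occurs as a first factor in a Jacquet module of $\psi'_v$, and similarly for $\kappa''$. The geometric lemma for $\psi_v=\psi'_v\times\psi''_v$ gives (4).
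\end{proof}

In (3), the Langlands data are given by \cite[Thm.\ 6.16]{VZ}. A string with centre $\alpha$ and length $b$ contributes to $\omega(\Pi_v)$ the characters $(z/\bar z)^\alpha\nu^{-x}$, where $x$ runs through the first $\min(p_\alpha,q_\alpha)$ of the numbers $\frac{b-1}2,\frac{b-3}2,\dots$. The representation $\Pi_v^{\rm t}$ is a discrete series representation which depends only on the centres $\alpha$ and the differences $p_\alpha-q_\alpha$. In particular, at every archimedean place the Langlands data of $\omega(\Pi_v)$ are among those of $\psi_v$.

\subsection{Cuspidal supports}\label{sect:supports}
A cuspidal support $\varphi$ for $G_m$ is the associate class of a cuspidal representation $\rho_1\nu^{x_1}\otimes\dots\otimes\rho_t\nu^{x_t}\otimes\sigma$ of a Levi subgroup. The $\rho_j$ are normalized to have central character trivial on $\R_{>0}$. We only consider supports whose induced representations have regular algebraic infinitesimal character; for $m=n$ we require it to be that of $\EE^\vee$. Then the $x_j$ are real, and Thm.\ \ref{thm:BC} applies to $\sigma$. The space $\cA_\varphi$ consists of the automorphic forms all of whose cuspidal components belong to $\varphi$, see \cite[\S1]{FS}, \cite[III.3]{MW95}.

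Let $\varphi$ be admissible as in the introduction, so that $\psi(\sigma)=\boxplus_i\tau_i[a_i]$. Put $\ba=(a_i)$ and $\bb=(b_i)$. We write $\bc$ for any vector with $a_i\leq c_i\leq b_i$ and $c_i\equiv a_i\bmod 2$, and we put $\psi_\bc:=\boxplus_i\tau_i[c_i]$. Replacing $\bb$ by $\bc$ defines an admissible support for a smaller unitary group, whose spaces we denote by $\cA_\bc\supseteq\cA^2_\bc$. Thus $\cA^2_\bb=\cA^2_\varphi$, while $\cA^2_\ba\cong\sigma^{m(\sigma)}$ is the $\sigma$-isotypic space of cusp forms. Since $\psi_\bb$ has the infinitesimal character of $\EE^\vee$, the discussion preceding Thm.\ \ref{thm:BC} applies to it.

\begin{lem}\label{lem:adm}
If $\cA^2_\varphi\neq0$, then $\varphi$ is admissible.
\end{lem}
\begin{proof}
Let $\Pi\subseteq\cA^2_\varphi$ be irreducible and $\psi(\Pi)=\boxplus_i\tau_i[b_i]$. By \cite{JS}, the cuspidal support of $\psi(\Pi)$ is the union of that of $\psi(\sigma)$ and of the pairs $\rho_j\nu^{x_j},\rho_j^*\nu^{-x_j}$. The $\tau_i$ are distinct, so $\psi(\sigma)=\boxplus_i\tau_i[a_i]$ with $0\leq a_i\leq b_i$. If $b_i$ is odd, then $\tau_i\nu^0$ occurs only once and therefore belongs to $\psi(\sigma)$. It follows that $a_i\equiv b_i$ for all $i$, and that $\varphi$ has the required shape. The condition for $a_i=0$ is Thm.\ \ref{thm:BC}.(1).
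\end{proof}

\section{Poles of local intertwining operators}

\subsection{General linear groups}
Let $\Delta,\Delta'$ be essentially square-integrable, over any local field. The standard operator $\Delta'\times\Delta\nu^{-z}\to\Delta\nu^{-z}\times\Delta'$ converges near $z=0$ if $e(\Delta')>e(\Delta)$. We also use the following fact, see \cite[I.6]{MW89}, \cite{CS}.
\begin{itemize}
\item[(R0)] If $L(1,\Delta'\times\Delta^\vee)$ and $L(1,\Delta\times\Delta'^\vee)$ are finite, then $\Delta'\times\Delta$ is irreducible, and the operator divided by $L(z,\Delta'\times\Delta^\vee)$ is holomorphic and bijective at $z=0$.
\end{itemize}

For the rest of this subsection the field is non-archimedean. Let $d(\xi,\theta)\geq0$ be the order of the pole at $z=0$ of the standard operator $\xi\times\theta\nu^{-z}\to\theta\nu^{-z}\times\xi$, and let $R_{\xi,\theta}\neq0$ be its leading coefficient. The following results of Kang--Kashiwara--Kim--Oh are proved in this form in \cite[Cor.\ 2.2, Lem.\ 2.3, Cor.\ 2.4]{LM18}.
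\begin{itemize}
\item[(R1)] $d$ does not increase on passing to subquotients. It is additive with respect to $\times$ in either argument, if the other argument is irreducible.
\item[(R2)] If $\xi'$ is irreducible and $0\neq\xi\subseteq\Omega\times\xi'$, then ${\rm id}_\Omega\times R_{\xi',\theta}$ does not vanish on $\xi\times\theta$.
\item[(R3)] If $\xi$ is irreducible and $\theta$ is irreducible and generic, then $\soc(\theta\times\xi)$ is irreducible and equals the image of $R_{\xi,\theta}$.
\end{itemize}
If $\theta$ and $\xi$ in (R3) are negative, then so is $\soc(\theta\times\xi)$. Indeed, its Langlands data arise by forming unions and intersections of linked segments, \cite[7.1]{Zel}, and the exponents of these lie between the two original exponents.

Write $[x,y]$ for the essentially square-integrable subrepresentation of $\rho\nu^y\times\dots\times\rho\nu^x$, where $\rho$ is supercuspidal. Its Jacquet modules are the $[u+1,y]\otimes[x,u]$. We call $[x,u]$, for $x\leq u\leq y$, a {\it tail} of $[x,y]$. A product of tails of a given $\Delta$ is irreducible and generic. From the usual formula for local Rankin--Selberg factors,
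\begin{equation}\label{eq:Lpole}
L(z,\Delta'\times[x,y]^\vee)\text{ has a pole at }0\iff\Delta'=[x',y']\text{ with }x'\leq x\leq y'\leq y,
\end{equation}
and this pole is simple. Counts of tails, as in the next lemma, also occur in Chan's work on derivatives, \cite{Cha}.

\begin{lem}\label{lem:tails}
Let $\xi$ be irreducible and $\Delta=[x,y]$. Then $d(\xi,\Delta)$ is the largest $m$ such that $\xi\hra\Omega\times\xi'$, with $\Omega$ a product of $m$ tails of $\Delta$ and $\xi'$ irreducible.
\end{lem}
\begin{proof}
Take such an embedding with $m$ maximal. We claim that $d(\xi',\Delta)=0$. The intertwining integral, evaluated at the identity, is entire on the sections supported in the open cell. If there were a pole, $R_{\xi',\Delta}$ would therefore give a non-zero map from the Jacquet module of $\xi'\times\Delta$ to $\Delta\otimes\xi'$ which vanishes on the contribution of the open cell. By the geometric lemma, a Jacquet module of $\xi'$ would have a constituent whose first factor has cuspidal support $\rho\nu^x,\dots,\rho\nu^u$, for some $x\leq u\leq y$. It would then also have an irreducible quotient $\kappa\otimes\xi''$ of this kind, so that $\xi'\hra\kappa\times\xi''$. The first Langlands datum of $\kappa$ is a tail of $\Delta$. This contradicts the maximality of $m$.

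The operator for $\Omega\times\xi'$ is thus the composite of a holomorphic operator, with value ${\rm id}_\Omega\times R_{\xi',\Delta}$, and of the operator for $\Omega$. By (R0) and \eqref{eq:Lpole}, the latter is $z^{-m}$ times an operator which is holomorphic and bijective at $0$. Now apply (R2).
\end{proof}

In the next lemma we drop the place from the notation. So the $\tau_j$ are generic and unitary, and $\tau_j[c]$ is the unique irreducible subrepresentation of $\tau_j\nu^{-(c-1)/2}\times\dots\times\tau_j\nu^{(c-1)/2}$. It is the product of the Speh representations $\delta[c]$ attached to the factors $\delta$ of $\tau_j$, and $\psi_\bc=\tau_1[c_1]\times\dots\times\tau_l[c_l]$ is irreducible, \cite[Part I]{MW89}. Over any local field we put
$$\ell(\psi_\bc,\theta):=\text{ the order of the pole at $z=0$ of }\prod_{j:\,c_j>0}L\big(z-\tfrac{c_j-1}2,\tau_j\times\theta^\vee\big).$$

\begin{lem}\label{lem:speh}
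Let $\Delta=[x,y]$ with $e(\Delta)<0$.
\begin{enumerate}
\item If a Jacquet module of $\psi_\bc$ has a constituent $\Omega\otimes\xi$, with $\Omega$ a product of $m$ tails of $\Delta$, then $m\leq\ell(\psi_\bc,\Delta)$.
\item $d(\omega(\psi_\bc),\Delta)=\ell(\psi_\bc,\Delta)$.
\item If $\theta=\tau_i\nu^{-(c_i+1)/2}$ and $\bc^+=\bc+2e_i$, then $\soc(\theta\times\omega(\psi_\bc))\cong\omega(\psi_{\bc^+})$.
\end{enumerate}
\end{lem}
\begin{proof}
For a Speh factor $\delta[c]$ of $\psi_\bc$, call $\delta\nu^{-(c-1)/2}$ its first segment. By \eqref{eq:Lpole}, $\ell(\psi_\bc,\Delta)$ counts the factors whose first segment is $[x',y']$ with $x'\leq x\leq y'\leq y$.

(1) By the geometric lemma, $\Omega$ is a constituent of a product of irreducible representations $\kappa$, one from a Jacquet module of each $\delta[c]$. As $\Omega$ is generic, so is each $\kappa$. If $[x',y']$ is the first segment, then by \cite{KL} we have $\kappa=L([u_1,y'],[u_2,y'+1],\dots)$ with $x'\leq u_1<u_2<\cdots$, where empty segments are allowed. If the second segment is non-empty, then so is the first, and the two are linked. Hence $\kappa$ is trivial or equal to $[u_1,y']$. Its support lies in that of $\Delta$, so it can contain $\rho\nu^x$ only if the factor is counted by $\ell(\psi_\bc,\Delta)$. But $\rho\nu^x$ occurs $m$ times in the support of $\Omega$.

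(2) We have $\psi_\bc\hra\omega(\psi_\bc)\times\omega'$, where the Langlands data of $\omega'$ have non-negative exponents. So (1) and Lem.\ \ref{lem:tails} give ``$\leq$''. A factor counted by $\ell$ embeds in a product beginning with the tail $[x,y']$, so that $d(\delta[c],\Delta)\geq1$. By (R1),
$$\ell(\psi_\bc,\Delta)\leq d(\psi_\bc,\Delta)\leq d(\omega(\psi_\bc),\Delta)+d(\omega',\Delta),$$
and the last term vanishes by convergence.

(3) Let $\mathfrak m$ and $\mathfrak n$ be the multisegments of $\psi_{\bc^+}$ and $\theta$. Since $\tau_i[c_i+2]\hra\theta\times\tau_i[c_i]\times\tau_i\nu^{(c_i+1)/2}$, we have $\psi_{\bc^+}\hra\theta\times L(\mathfrak m')$ for some $\mathfrak m'\leq\mathfrak m-\mathfrak n$ in Zelevinsky's order. Then $\mathfrak m\leq\mathfrak n+\mathfrak m'\leq\mathfrak m$, so $\mathfrak m'=\mathfrak m-\mathfrak n$. Consequently $\psi_{\bc^+}\hra\theta\times\omega(\psi_\bc)\times\omega''$, where $\omega''$ is formed from the segments of $\mathfrak m$ with non-negative exponent. By Frobenius reciprocity and (R3), $\soc(\theta\times\omega(\psi_\bc))\otimes\omega''$ occurs in the Jacquet module of $\psi_{\bc^+}$, hence in that of $\omega(\psi_{\bc^+})\times\omega''$. In the latter, the only constituent with this central character is $\omega(\psi_{\bc^+})\otimes\omega''$. Indeed, any other term of the geometric lemma removes tails of negative segments from the first factor and adds upper parts of non-negative ones, which increases its central exponent.
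\end{proof}

\subsection{Unitary groups}
For representations of $\GL_k(E_v)$ we define $d$ and $\ell$ as sums over the places above $v$.

\begin{prop}\label{prop:reduction}
Let $v$ be finite, let $\pi$ be an irreducible unitary representation of $G_m(F_v)$, and put $\omega=\omega(\pi)$. Let $\theta$ be an irreducible, generic and negative representation of $\GL_k(E_v)$. Then the standard operator
$$M_v(z):\theta^*\nu^z\rtimes\pi\longrightarrow\theta\nu^{-z}\rtimes\pi$$
has a pole of order exactly $d(\omega,\theta)$ at $z=0$. The image of its leading coefficient lies in $\soc(\theta\times\omega)\rtimes\pi^{\rm t}$, and hence has a unique irreducible subrepresentation.
\end{prop}
\begin{proof}
The operator is the restriction of the composite of standard operators
\begin{equation}\label{eq:factor}
\theta^*\nu^z\times\omega\rtimes\pi^{\rm t}\xrightarrow{A(z)}\omega\times\theta\nu^{-z}\rtimes\pi^{\rm t}\xrightarrow{B(z)}\theta\nu^{-z}\times\omega\rtimes\pi^{\rm t}.
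\end{equation}
The exponents of $\theta^*$ are positive and those of $\omega$ are negative, so $A(z)$ converges near $z=0$. The leading coefficient of $B(z)$ is induced from $R_{\omega,\theta}$. By (R3), it remains to show that it does not vanish on $A(0)(\theta^*\rtimes\pi)$.

Let $P=P_k$, with opposite unipotent radical $\bar N$. We realize the middle term of \eqref{eq:factor} as induced from the representation $(\omega\times\theta\nu^{-z})\otimes\pi^{\rm t}$ of a parabolic subgroup $P'=L'N'$, conjugated so that no Weyl element appears in $A(z)$. Explicitly, let $X$ and $Y$ be the isotropic subspaces carrying $\theta^*$ and $\omega$, and let $X'$ be the isotropic subspace dual to $X$. Then $P'$ is the stabilizer of $Y\oplus X'$. We have $\bar N=(\bar N\cap N')(\bar N\cap L')$, and
$$A(0)f(g)=\int_{\bar N\cap N'}{\rm ev}(f(ug))\,du\qquad(f\in\theta^*\rtimes\pi).$$
Here ${\rm ev}:\theta^*\otimes\pi\to\theta^*\otimes\omega\otimes\pi^{\rm t}$ is evaluation at the identity. It is surjective, because its target is irreducible.

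Let $f$ be supported in $P\bar N$. Then $f|_{\bar N}$ is an arbitrary element of $C_c^\infty(\bar N,\theta^*\otimes\pi)$. Hence $A(0)f|_{L'}$ is an arbitrary section of $(\omega\times\theta)\otimes\pi^{\rm t}$ supported in the open cell $(P\cap L')(\bar N\cap L')$. Such sections generate this representation of $L'$, so they are not all annihilated by $R_{\omega,\theta}$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\varphi$ be admissible, let $\Pi\subseteq\cA^2_\bc$ be irreducible, and let $c_i<b_i$. Put $\theta=\tau_i\nu^{-(c_i+1)/2}$ and $\ell_v=\ell(\psi_{\bc,v},\theta_v)$. For every place $v$, the operator $z^{\ell_v}M_v(z)$ on $\theta_v^*\nu^z\rtimes\Pi_v$ is holomorphic at $z=0$. Its value there is non-zero if and only if $v$ is archimedean or $d(\omega(\Pi_v),\theta_v)=\ell_v$.

In this case its image has a unique irreducible subrepresentation $\Pi_v^+$. For finite $v$, this is the socle of $\soc(\theta_v\times\omega(\Pi_v))\rtimes\Pi_v^{\rm t}$. For archimedean $v$, its Langlands data are those of $\Pi_v$ together with the factors of $\theta_v$.
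\end{prop}
\begin{proof}
Note that $\theta_v$ is negative. Let $v$ be finite. By Prop.\ \ref{prop:reduction} and (R1), it suffices to show that $d(\omega(\Pi_v),\Delta)\leq\ell(\psi_{\bc,v},\Delta)$ for each factor $\Delta$ of $\theta_v$. If $v$ splits, this follows from Thm.\ \ref{thm:BC}.(2) and Lem.\ \ref{lem:speh}.(2). If not, then by Lem.\ \ref{lem:tails} a product of $d(\omega(\Pi_v),\Delta)$ tails of $\Delta$ occurs as a first factor in a Jacquet module of $\Pi_v$. We conclude by Thm.\ \ref{thm:BC}.(4) and Lem.\ \ref{lem:speh}.(1).

Let $v$ be archimedean and $w|v$. Then $\ell_v=0$, by \eqref{eq:gamma} and the finiteness of $L(1,\tau_{i,w}\times\tau_{i,w}^\vee)$. Let $\Delta$ be a factor of $\theta_w$, and let $\Delta'$ be a Langlands datum of $\omega(\Pi_v)$ at $w$ with $e(\Delta')\leq e(\Delta)$. By Sect.\ \ref{sect:BC}, $\Delta'$ is a factor of some $\tau_{j,w}\nu^{-x}$ with $\frac{c_i+1}2\leq x\leq\frac{c_j-1}2$. So $j\neq i$. By \eqref{eq:gamma} and (R0), $\Delta'\times\Delta$ is irreducible and its standard operator is holomorphic at $0$. For the other pairs $(\Delta',\Delta)$ the operator converges. Hence $B(z)$ in \eqref{eq:factor} is holomorphic, and so is $M_v(z)$. As always, the open cell shows that $M_v(0)\neq0$. By the irreducibility just noted, the factors of $\theta_v\rtimes I(\Pi_v)$ may be rearranged in the order of increasing exponents. So this module is isomorphic to a costandard module, which gives the last claim.
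\end{proof}

\section{Residues of Eisenstein series}
In this section $\varphi$ is admissible.

\subsection{Constant terms}\label{sect:words}
Let $\phi$ be an automorphic form on $G_m$ or on $\GL_d/E$, with a single cuspidal support. Its cuspidal components along the standard parabolic subgroups are finite sums of polynomials times vectors induced from representations $\rho_1\nu^{x_1}\otimes\dots\otimes\rho_t\nu^{x_t}\,(\otimes\,\sigma)$. The sequences $(\rho_1\nu^{x_1},\dots,\rho_t\nu^{x_t})$ which occur are the {\it words} of $\phi$. A non-zero form has at least one word.

A {\it letter} $\rho\nu^x$ on $\GL_k$ has degree $k$ and {\it weight} $kx$. It is positive or negative according to the sign of $x$, and it has {\it index} $i$ if $\rho=\tau_i$. The {\it mean} of a word is its total weight divided by its total degree. By Langlands's criterion, \cite[I.4.11]{MW95}, a form on $G_m$ is square-integrable if and only if all non-empty prefixes of its words have negative weight. A form on $\GL_d$ with a central character is essentially square-integrable if and only if all proper non-empty prefixes have smaller mean than the whole word.

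For a standard parabolic subgroup $Q=L_QN_Q$, we decompose the constant term as $\phi_Q=\sum_\xi\phi_{Q,\xi}$, according to the cuspidal supports $\xi$ for $L_Q$. Thus $\xi$ records which letters lie in each general linear block, and the words of $\phi_{Q,\xi}$ are the words of $\phi$ compatible with $\xi$. For $\phi\in\cA_\bc$, distinct $\xi$ have distinct infinitesimal characters, since the strings of $\psi_\bb$ are disjoint. If $\phi$ is an eigenfunction of the centre of the enveloping algebra, then so is $\phi_{Q,\xi}$ for $L_Q$, by regularity; in particular no non-constant polynomials occur.

Let $\bw'\bu\bw''$ be a word of $\phi$, and let $Q$ have one block for $\bu$ and one for every other letter. Restricting a suitable translate of the normalized $\phi_{Q,\xi}$ to the block of $\bu$ gives an automorphic form $f$ on a general linear group. It has $\bu$ as a word, and $\bw'\bu'\bw''$ is a word of $\phi$ for each word $\bu'$ of $f$. We call $f$ a {\it restriction of $\phi$ to $\bu$}.

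\begin{lem}\label{lem:sort}
A non-zero automorphic form $f$ on $\GL_d(\A_E)$ as above has a word $S_1\cdots S_u$ such that the means of the $S_j$ decrease weakly, and the letters of each $S_j$ are $\rho\nu^x,\rho\nu^{x+1},\dots,\rho\nu^y$ in some order, for some $\rho,x,y$.
\end{lem}
\begin{proof}
Among the non-empty prefixes of words of $f$ with maximal mean, choose one, $S_1$, of minimal degree $d_1$. A translate of the corresponding component of the constant term is a non-zero sum $\sum_j f'_j\otimes f''_j$ on $\GL_{d_1}\times\GL_{d-d_1}$, with both families linearly independent. The module generated by $f'_1$ contains a non-zero form with a central character. By the choice of $S_1$, this form is essentially square-integrable. So the letters of $S_1$ are as claimed, by \cite{MW89}. By induction, $f''_1$ has a word $S_2\cdots S_u$ of the required kind. After rearranging $S_1$, we obtain a word $S_1\cdots S_u$ of $f$. The mean of $S_1S_2$ is at most that of $S_1$, hence so is the mean of $S_2$.
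\end{proof}

A word of $\phi\in\cA_\bc$ contains exactly one of $\tau_i\nu^{\pm x}$, for each $i$ and each $x=\frac{a_i+1}2,\dots,\frac{c_i-1}2$, and no other letters. If $c_i>a_i$, let $\ct_i\phi$ be the component of $\phi_{P_{k_i}}$ whose first block is $\tau_i\nu^{-(c_i-1)/2}$.

\begin{lem}\label{lem:negative}
For $\phi\in\cA_\bc$ the following are equivalent:
\begin{enumerate}
\item $\phi$ is square-integrable.
\item No word of $\phi$ begins with a positive letter.
\item All letters of all words of $\phi$ are negative.
\end{enumerate}
If they hold, then in every word the letters of a given index appear in the order of increasing exponents, and $\ct_i\phi\in\tau_i\nu^{-(c_i-1)/2}\rtimes\cA^2_{\bc-2e_i}$.
\end{lem}
\begin{proof}
Langlands's criterion gives (3)$\Rightarrow$(1)$\Rightarrow$(2). Suppose that a word contains a negative letter immediately followed by a positive one. They are not of the form $\rho\nu^x,\rho\nu^{x+1}$, as this would force $x=-\frac12$, and only one of $\rho\nu^{\pm1/2}$ occurs. Lem.\ \ref{lem:sort}, applied to a restriction of $\phi$ to these two letters, shows that interchanging them gives another word of $\phi$. So the first positive letter of a word can be moved to the front. This proves (2)$\Rightarrow$(3).

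Assume (3), and let a word begin with $\tau_i\nu^{-x}$. The corresponding component of $\phi_{P_{k_i}}$ gives non-zero forms on the smaller unitary group, all of whose letters are negative. They are square-integrable, so their support is admissible by Lem.\ \ref{lem:adm}. This forces $x=\frac{c_i-1}2$. Both remaining claims follow by induction.
\end{proof}

\subsection{Maximal parabolic subgroups}
We recall the regularized inner product, \cite{JLR,Lap}; see also \cite{Zyd}. Let $\phi,\phi'$ be automorphic forms on $G_m$, or on $\GL_d$ and invariant under $\R_{>0}$. Assume that their constant terms have real exponents $\lambda_\xi,\lambda_{\xi'}$ and involve no polynomials. Put
\begin{equation}\label{eq:reg}
\<\phi,\phi'\>^*:=\sum_Q\sum_{\xi,\xi'}\<\Lambda^{T,Q}\phi_{Q,\xi},\phi'_{Q,\xi'}\>_Q\int_{T+\mathfrak a_Q^+}e^{\<\lambda_\xi+\lambda_{\xi'},X\>}\,dX .
\end{equation}
Here $\Lambda^{T,Q}$ is Arthur's truncation on $L_Q$, and $\<\cdot,\cdot\>_Q$ is the inner product over $L_Q(F)\backslash L_Q(\A_F)^{(1)}$ and the adelic maximal compact subgroup.

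The last integral is defined by analytic continuation. It is a constant times an exponential, divided by one {\it denominator} for each maximal parabolic subgroup containing $Q$, that is, for each cut between two blocks. This denominator is the total weight of the letters of $\xi$ and of $\xi'$ to the left of the cut. If no denominator vanishes, then \eqref{eq:reg} is independent of $T$ and invariant under the finite adelic group. For square-integrable forms it is the Petersson product. Finally, truncation preserves cuspidal data, \cite{Art80}. So a term of \eqref{eq:reg} vanishes unless, in every block, each index occurs equally often in $\xi$ and in $\xi'$.

Now let $c_i<b_i$, and put
$$\bc^+=\bc+2e_i,\qquad s_0=\tfrac{c_i+1}2,\qquad\theta=\tau_i\nu^{-s_0},\qquad P=P_{k_i}.$$
For $h\in\theta^*\rtimes\cA^2_\bc$, let $h_z\in\theta^*\nu^z\rtimes\cA^2_\bc$ be the flat section through $h$ and $E(h,z)$ its Eisenstein series. Let $M(z):\theta^*\nu^z\rtimes\cA^2_\bc\to\theta\nu^{-z}\rtimes\cA^2_\bc$ be the global intertwining operator. We choose the Weyl element to centralize the unitary factor of $L_P$, so that $M(z)$ respects every subrepresentation of $\cA^2_\bc$.

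\begin{prop}\label{prop:adjoint}
The operator $M(z)$ has at most a simple pole at $z=0$, and the image of its residue is $\ct_i(\cA^2_{\bc^+})$.
\end{prop}
\begin{proof}
By the formula for constant terms, \cite[\S6]{BL}, the words of $E(h,z)$ arise by inserting $\tau_i\nu^{\pm(s_0+z)}$ into words of elements of $\cA^2_\bc$. The components of $E(h,z)_P$ with first block $\tau_i\nu^{s_0+z}$ and $\tau_i\nu^{-s_0-z}$ are $h_z$ and $M(z)h_z$. The components $E(h,z)_{Q,\xi}$ have infinitesimal characters which remain distinct at $z=0$. So their formation commutes with taking Laurent coefficients.

Since $h_z$ is holomorphic, no polar coefficient of $E(h,z)$ has a word beginning with a positive letter. By Lem.\ \ref{lem:negative}, all polar coefficients lie in $\cA^2_{\bc^+}$. The Casimir eigenvalue of $E(h,z)$ has the form $C_1(s_0+z)^2+C_2$ with $C_1\neq0$, so its derivative at $0$ is non-zero. A pole of order at least two would thus produce a non-trivial Jordan block of the Casimir operator on $\cA^2_{\bc^+}$, which is impossible. So the pole is at most simple, and the residue $\mathcal R(h)\in\cA^2_{\bc^+}$ satisfies $\ct_i\mathcal R(h)=\Res_{z=0}M(z)h_z$.

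We claim that there is a constant $C\neq0$ with
\begin{equation}\label{eq:adjoint}
\<\mathcal R(h),\phi\>=C\,\<h,\ct_i\phi\>_P\qquad\text{for all }\phi\in\cA^2_{\bc^+}.
\end{equation}
For small real $z\neq0$, no denominator in $\<E(h,z),\phi\>^*$ vanishes. The two forms have different Hecke eigenvalues, so $\<E(h,z),\phi\>^*=0$. We take the residue of this identity at $z=0$.

Consider a non-zero term of \eqref{eq:reg} and one of its cuts. If $\tau_i\nu^{s_0+z}$ is not to the left of the cut in $\xi$, then all letters there are negative, and the denominator does not vanish at $0$. If it is, then $\xi'$ also has a letter of index $i$ to the left of the cut. By Lem.\ \ref{lem:negative}, it then has $\tau_i\nu^{-s_0}$ there. These two weights cancel at $z=0$, and all other letters are negative. Hence a denominator vanishes at $0$ only if $Q\subseteq P$, the cut is that of $P$, and the term comes from the constant terms of $h_z$ and $\ct_i\phi$.

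The residues of these terms add up to $-C$ times the expression \eqref{eq:reg} for $L_P$ and the pair $(h,\ct_i\phi)$. Both are square-integrable on $L_P$ modulo the centre, so this expression is $\<h,\ct_i\phi\>_P$. The residues of the other terms add up to $\<\mathcal R(h),\phi\>$. This proves \eqref{eq:adjoint}.

By \eqref{eq:adjoint}, the kernel of $\ct_i$ is the orthogonal complement of the image of $\mathcal R$ in the admissible unitary representation $\cA^2_{\bc^+}$. So $\ct_i$ and $\ct_i\circ\mathcal R$ have the same image.
\end{proof}

\begin{prop}\label{prop:step}
Let $\Pi\subseteq\cA^2_\bc$ be irreducible. The restriction of $M(z)$ to $\theta^*\nu^z\rtimes\Pi$ has a pole at $z=0$ if and only if
\begin{enumerate}
\item $L(\frac12,\tau_i\times\tau_j^\vee)\neq0$ for all $j$ with $c_j=c_i+1$, and
\item $d(\omega(\Pi_v),\theta_v)=\ell(\psi_{\bc,v},\theta_v)$ for all finite $v$.
\end{enumerate}
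In this case the image of the residue is the irreducible representation $\otimes'_v\Pi_v^+$.
\end{prop}
\begin{proof}
Put $s=s_0+z$, let $S$ be a large finite set of places, and let
$$r(z):=\prod_{j:\,c_j>0}\frac{L(s-\frac{c_j-1}2,\tau_i\times\tau_j^\vee)}{L(s+\frac{c_j+1}2,\tau_i\times\tau_j^\vee)}\cdot\frac{L^S(2s,\tau_i,\As^{(-1)^n})}{L^S(2s+1,\tau_i,\As^{(-1)^n})}=\prod_vr_v(z),$$
with completed Rankin--Selberg $L$-functions. The first product is what remains of $L(s,\tau_i\times\psi_\bc^\vee)/L(s+1,\tau_i\times\psi_\bc^\vee)$ after cancellation. By the Gindikin--Karpelevich formula, $M(z)=r(z)\otimes_vN_v(z)$, where $N_v=r_v^{-1}M_v$ preserves the normalized spherical vectors for $v\notin S$.

The local denominators and the local Asai factors are holomorphic and non-zero at $z=0$, because the exponents of generic unitary representations lie in $(-\frac12,\frac12)$. By conjugate self-duality, $L(s,\tau_{i,v}\times\tau_{j,v}^\vee)=L(s,\tau_{j,v}\times\tau_{i,v}^\vee)$. So $r_v$ has a pole of order exactly $\ell(\psi_{\bc,v},\theta_v)$. By Prop.\ \ref{prop:local}, all $N_v$ are holomorphic at $0$, and they are all non-zero there if and only if (2) holds.

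We turn to $r(z)$, using the standard analytic properties of these $L$-functions, \cite{JS,Sha}. The denominators are finite and non-zero at $z=0$. If $c_i>0$, then the numerator with $j=i$ has a simple pole, and the Asai numerator is finite and non-zero. If $c_i=0$, then the Asai numerator has a simple pole, since $\varphi$ is admissible. For $j\neq i$, the function $L(s,\tau_i\times\tau_j^\vee)$ is entire and has no zeros outside $0<\Re e(s)<1$. It is evaluated at $1+\frac{c_i-c_j}2\in\frac12\Z$, so it can vanish only if $c_j=c_i+1$. Hence $r$ has a pole if and only if (1) holds, and this pole is simple.

This proves the criterion. The image of the residue is $\otimes'_v{\rm Im}\,N_v(0)$. It is semisimple by Prop.\ \ref{prop:adjoint}, hence so is each ${\rm Im}\,N_v(0)$. By Prop.\ \ref{prop:local}, ${\rm Im}\,N_v(0)=\Pi_v^+$.
\end{proof}

\subsection{Arbitrary parabolic subgroups}\label{sect:spectrum}
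The conditions in Prop.\ \ref{prop:step} depend on the order in which the coordinates of $\bc$ are raised. The next lemma singles out an order which loses nothing.

\begin{lem}\label{lem:order}
Suppose that $a_i+c_i$ is minimal among the indices with $c_i>a_i$. Then $\ct_i$ is injective on $\cA^2_\bc$.
\end{lem}
\begin{proof}
For $c_j>a_j$, let $S_j$ be the word $(\tau_j\nu^{-(c_j-1)/2},\dots,\tau_j\nu^{-(a_j+1)/2})$. Its mean is $-\frac{a_j+c_j}4$. Let $0\neq\phi\in\cA^2_\bc$. By Lem.\ \ref{lem:negative}, its words are shuffles of the $S_j$. Apply Lem.\ \ref{lem:sort} to a restriction of $\phi$ to an entire word. Two blocks of the same index would have strictly increasing means. So $\phi$ has a word which is a concatenation of the $S_j$, in an order of weakly decreasing means. We need such a word beginning with $S_i$. It thus suffices to show that two adjacent blocks $S,S'$ with the same mean can be interchanged.

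Suppose not. Restrict $\phi$ to $SS'$, and twist so that the common mean is $0$. We obtain a form $f$ on a general linear group whose words are shuffles of $S$ and $S'$, including $SS'$ but not $S'S$. Let $P$ be the maximal parabolic subgroup with blocks $S,S'$, and let $h\neq0$ be the corresponding component of $f_P$. Its only word is $SS'$, so it is square-integrable on $L_P$ modulo the centre. The Eisenstein series $E(h,z)$ is holomorphic at $z=0$, since this point lies on the unitary axis, \cite[VI.2.1]{MW95}.

As before, $\<E(h,z),f\>^*=0$ for small real $z\neq0$. A proper non-empty prefix of a shuffle of $S$ and $S'$ has negative weight, unless it is $S$ or $S'$. No word of $f$ begins with $S'$. Hence the only non-zero terms of \eqref{eq:reg} with a denominator vanishing at $z=0$ come from the constant terms of $h_z$ and $h$. Taking the residue as in the proof of \eqref{eq:adjoint}, we get $\<h,h\>_P=0$, a contradiction.
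\end{proof}

Number the indices so that $a_1+b_1\geq\dots\geq a_l+b_l$. Let $\ba=\bc^0,\bc^1,\dots,\bc^t=\bb$ be the path which raises the first coordinate from $a_1$ to $b_1$ in steps of $2$, then the second coordinate, and so on. If the $u$-th step raises the $i$-th coordinate, put $\theta^u:=\tau_i\nu^{-(c^u_i-1)/2}$. For a finite place $v$ define
$$\omega_v^0:=\omega(\sigma_v),\qquad\omega_v^u:=\soc(\theta^u_v\times\omega_v^{u-1}).$$
Our conditions are the following.
\begin{itemize}
\item[(G)] $L(\frac12,\tau_i\times\tau_j^\vee)\neq0$ whenever $a_i<a_j\leq b_j<b_i$ and $a_i\not\equiv a_j\bmod2$.
\item[$({\rm L}_v)$] $d(\omega_v^{u-1},\theta_v^u)=\ell(\psi_{\bc^{u-1},v},\theta^u_v)$ for $u=1,\dots,t$.
\end{itemize}
Both sides of $({\rm L}_v)$ can be computed from multisegments, by Lem.\ \ref{lem:tails}, by \eqref{eq:Lpole}, and by the recipe for $\soc(\Delta\times\xi)$ in \cite{LM16}. For archimedean $v$, let $J_v$ be the irreducible representation of $G(F_v)$ whose Langlands data are those of $\sigma_v$ together with the factors of all $\theta_v^u$. Put $J=\otimes_{v|\infty}J_v$.

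\begin{thm}\label{thm:spectrum}
Let $\varphi$ be admissible. Then $\cA^2_\varphi\neq0$ if and only if {\rm (G)} holds and $({\rm L}_v)$ holds for all finite $v$. In this case
$$\cA^2_\varphi\cong(J\otimes\Pi_f)^{m(\sigma)},\qquad\Pi_f:=\otimes'_{v\nmid\infty}\,\soc(\omega_v^t\rtimes\sigma_v^{\rm t}).$$
Condition $({\rm L}_v)$ holds whenever $BC(\sigma_v)=\psi(\sigma)_v$. In particular it holds at all split places, at almost all places, and at all places if $\psi(\sigma)$ is generic.
\end{thm}
\begin{proof}
The index $i$ raised at the $u$-th step satisfies the hypothesis of Lem.\ \ref{lem:order} for $\bc^u$. By this lemma and Prop.\ \ref{prop:adjoint}, $\cA^2_{\bc^u}$ is isomorphic to the image of the residue of $M(z)$ on $(\theta^u)^*\rtimes\cA^2_{\bc^{u-1}}$. We start from $\cA^2_\ba\cong\sigma^{m(\sigma)}$ and apply Prop.\ \ref{prop:step} at each step. This shows that $\cA^2_\varphi\neq0$ if and only if all $({\rm L}_v)$ hold and condition (1) of Prop.\ \ref{prop:step} holds at every step. It also gives the stated structure.

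It remains to compare (1) with (G). The central value is symmetric in $i$ and $j$. It occurs in (1) at some step exactly if $c_i-c_j$ is odd and changes sign along the path. For $i<j$, this difference first increases from $a_i-a_j$ and then decreases to $b_i-b_j$. By our numbering, these two values are not both negative. So the sign changes if and only if they have opposite signs. This means that one of the intervals $[a_i,b_i]$, $[a_j,b_j]$ lies in the interior of the other, as in (G).

If $BC(\sigma_v)=\psi(\sigma)_v$, then $\omega_v^0=\omega(\psi_{\ba,v})$. Lem.\ \ref{lem:speh}.(3) gives $\omega_v^u=\omega(\psi_{\bc^u,v})$ for all $u$, and $({\rm L}_v)$ follows from Lem.\ \ref{lem:speh}.(2) and (R1). The last claim follows from Thm.\ \ref{thm:BC}.
\end{proof}

\section{Automorphic cohomology}

\subsection{The lowest degree}
The next two results hold for every admissible $\varphi$, whether or not $\cA^2_\varphi\neq0$.

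\begin{lem}\label{lem:degree}
The representation $J$ is unitary, $H^*(J)\neq0$, and $q_{min}(J)=q(\varphi)$.
\end{lem}
\begin{proof}
The cohomology of a module $A_{\mathfrak q}(\lambda)$ with Levi subgroup $L$ begins in half the difference of the dimensions of the symmetric spaces of $G(F_v)$ and $L$, \cite[Thm.\ 5.5]{VZ}. Put $N=n^2-n_0^2-\sum_ik_i(b_i^2-a_i^2)$.

Let $v$ be real and inert, of signature $(p,q)$. By Sect.\ \ref{sect:BC}, $J_v$ is the module $A_{\mathfrak q}(\lambda)$ obtained from $\sigma_v$ by adding $\frac{b_i-a_i}2$ to both $p_\alpha$ and $q_\alpha$, for every string of $\tau_i$. Its lowest degree is $pq-\sum_\alpha p_\alpha q_\alpha$. The differences $p-q$ and $p_\alpha-q_\alpha$ are the same as for $\sigma_v$, so this degree exceeds $q_{min}(\sigma_v)$ by $\frac N4$.

If $v$ splits, then $\sigma_v=\psi_{\ba,w}$ and $J_v=\psi_{\bb,w}$. These are cohomological unitary representations, see \cite[\S12]{NP}. For complex $v$ we have $L=\prod_i\GL_{b_i}(\C)^{k_i}$, and the lowest degree of $J_v$ is $\frac12(n^2-\sum_ik_ib_i^2)$. For real $v$ we have $L=\prod_i\GL_{b_i}(\C)^{\lfloor k_i/2\rfloor}\times\GL_{b_i}(\R)^{k_i-2\lfloor k_i/2\rfloor}$, and it is $\frac14(n^2-\sum_ik_ib_i^2)+\frac12\sum_i\lfloor\frac{k_i}2\rfloor b_i$. The same formulas hold for $\sigma_v$. Summing over $v$ gives \eqref{eq:q}.
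\end{proof}

Write the costandard module of $J$ as induced from $\delta\otimes e^\eta$ on a Levi subgroup $MA$ of $G_\infty$, with $\delta$ in the discrete series. Its infinitesimal character is $\Lambda=\Lambda_\delta+\eta$. For any parabolic subgroup $R=MAN_R$, put $I_R={\rm Ind}_R^{G_\infty}(\delta\otimes e^\eta)$. Call a root $\beta$ {\it large} if $\<\eta,\beta\> >|\<\Lambda_\delta,\beta\>|$. The first part of the next result is essentially the argument of \cite{RS}.

\begin{prop}\label{prop:cochains}
For every $R$ we have $C^j(I_R)=0$ for $j<q(\varphi)$. If $N_R$ contains a large root, then $C^{q(\varphi)}(I_R)$ contains no non-zero cocycle.
\end{prop}
\begin{proof}
Let $\g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. On $G_\infty^\circ$, the representation $J$ is a sum of modules $A_{\mathfrak q}(\lambda)$. Here $\mathfrak q=\mathfrak l+\mathfrak u$, the weight $\lambda$ is the highest weight of $\EE^\vee$, and $\dim(\mathfrak u\cap\mathfrak p)=q(\varphi)$. The $K$-types of $I_R$ do not depend on $R$, and each of them occurs in the standard module of one of these summands. That standard module is cohomologically induced from a spherical principal series of $L$ twisted by $\lambda$, \cite[\S6]{VZ}, \cite[XI.10]{KV}.

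Let $X\in\mathfrak k$ be the central element of $\mathfrak l$ which defines $\mathfrak q$. By the generalized Blattner formula, \cite[Ch.\ V]{KV}, $X$ has an eigenvalue $\geq(\lambda+2\rho(\mathfrak u\cap\mathfrak p))(X)$ on every such $K$-type. For $j<\dim(\mathfrak u\cap\mathfrak p)$, all its eigenvalues on $\bigwedge^j\mathfrak p\otimes\EE^\vee$ are smaller. This proves the first claim. It also shows that $H^{q(\varphi)}(J)$ injects into the cohomology of the costandard module, which therefore begins in degree $q(\varphi)$.

By \cite[III.3.3, II.5.4]{BW}, the cohomology of $I_R$, if non-zero, begins in degree $\ell_R+\frac12\dim M/(M\cap K)$. Here $\ell_R$ is the length of the relevant Kostant representative, that is, the number of roots $\beta$ in $N_R$ with $\<\Lambda,\beta\> >0$. Complex conjugation permutes the roots in $N_R$. It preserves $\<\eta,\beta\>$ and changes the sign of $\<\Lambda_\delta,\beta\>$; these two numbers differ in absolute value, as $\Lambda$ is regular. Let $\Phi$ be the set of roots outside $M$ with $|\<\eta,\beta\>|<|\<\Lambda_\delta,\beta\>|$. Then
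$$\ell_R=\tfrac14|\Phi|+\#\{\text{large roots in }N_R\}.$$
For the costandard module the last term is $0$. So $H^{q(\varphi)}(I_R)=0$ if $N_R$ contains a large root. As there are no coboundaries in this degree, the second claim follows.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $E/F$ be a quadratic extension of number fields, $G$ the unitary group of a non-degenerate hermitian $E$-space, and $\EE$ an irreducible algebraic representation of $G_\infty$. Let $\varphi$ be a cuspidal support on any proper parabolic $F$-subgroup, as in Sect.\ \ref{sect:supports}.
\begin{enumerate}
\item If $\varphi$ is admissible, then $H^j(\cA_\varphi)=0$ for $j<q(\varphi)$, and $r_\varphi^{q(\varphi)}$ is an isomorphism.
\item The residual Eisenstein cohomology of $\varphi$ is non-zero if and only if $\varphi$ is admissible and satisfies {\rm (G)} and all $({\rm L}_v)$.
\item In this case, with $\Pi_f$ as in Thm.\ \ref{thm:spectrum},
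$$H^{q(\varphi)}(\cA_\varphi)\cong H^{q(\varphi)}(J)\otimes\Pi_f^{\,m(\sigma)}\neq0 .$$
For all other admissible $\varphi$ one has $H^{q(\varphi)}(\cA_\varphi)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\varphi$ be admissible. Taking cuspidal components embeds $\cA_\varphi$ in a finite direct sum of $(\g,K)$-modules $X_\bw$, indexed by the possible words $\bw$. Filter $X_\bw$ by the degree of the polynomials. Each graded piece is a direct sum of copies of $\bw_\infty\rtimes\sigma_\infty$, which is a submodule of $\bw_\infty\rtimes I(\sigma_\infty)$. The latter module is one of the $I_R$. By Prop.\ \ref{prop:cochains}, $C^j(\cA_\varphi)=0$ for $j<q(\varphi)$. This proves the vanishing in (1) and the injectivity of $r_\varphi^{q(\varphi)}$.

Suppose that $\bw$ contains a positive letter $\tau_i\nu^x$, and let $\alpha$ be the centre of a string of $\tau_i$ at some embedding. Then $\Lambda$ has the entry $\alpha+x$ in the block of this letter, and the entry $\alpha-x$ in the block of its conjugate dual $\tau_i\nu^{-x}$. The root $\beta$ joining these entries lies in $N_R$. It satisfies $\<\Lambda_\delta,\beta\>=0$ and $\<\eta,\beta\>=2x$, so it is large. By Prop.\ \ref{prop:cochains}, $X_\bw$ has no non-zero cocycle in degree $q(\varphi)$. Hence the values of any cocycle in $C^{q(\varphi)}(\cA_\varphi)$ have only negative letters, and are square-integrable. So $r_\varphi^{q(\varphi)}$ is surjective.

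Assertions (2) and (3) now follow from Lem.\ \ref{lem:adm}, Thm.\ \ref{thm:spectrum} and Lem.\ \ref{lem:degree}.
\end{proof}

We spell out the two cases in which one of the hypotheses of \cite{Gro26} is kept.

\begin{cor}[Generic base change]\label{cor:generic}
Let $\sigma$ have generic base change $\Pi_1\boxplus\dots\boxplus\Pi_l$. The admissible supports with component $\sigma$ correspond to the sums
$$\psi_\bb=\boxplus_j\,\Pi_j[2u_j+1]\ \boxplus\ \boxplus_i\,\rho_i[2m_i]\qquad(u_j\geq0,\ m_i\geq1)$$
with the infinitesimal character of $\EE^\vee$, in which each $L^S(s,\rho_i,\As^{(-1)^n})$ has a pole at $s=1$. Such a support, if it lies on a proper parabolic subgroup, has non-zero residual Eisenstein cohomology if and only if $L(\frac12,\rho_i\times\Pi_j^\vee)\neq0$ whenever $m_i>u_j$.
\end{cor}

\begin{cor}[Maximal parabolic subgroups]\label{cor:max}
Let $\varphi$ be represented by $\tau\nu^s\otimes\sigma$ with $s\geq0$, and let $\psi(\sigma)=\boxplus_j\tau_j[a_j]$ be arbitrary. Then $\varphi$ has non-zero residual Eisenstein cohomology if and only if the following hold.
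\begin{enumerate}
\item Either $s=\frac12$ and $L^S(\cdot,\tau,\As^{(-1)^n})$ has a pole at $1$, or $\tau=\tau_i$ and $s=\frac{a_i+1}2$ for some $i$.
\item $L(\frac12,\tau\times\tau_j^\vee)\neq0$ whenever $a_j=2s$.
\item For each non-split finite $v$ and each factor $\Delta$ of $\tau_v\nu^{-s}$, the representation $\omega(\sigma_v)$ embeds in a product beginning with $\ell(\psi(\sigma)_v,\Delta)$ tails of $\Delta$.
\end{enumerate}
\end{cor}

The common case of these corollaries, together with the injectivity in Thm.\ \ref{thm:main}.(1), is the main theorem of \cite{Gro26}. There the pole of the Asai $L$-function is expressed in terms of distinction, and the degree in terms of a Kostant representative. Formula \eqref{eq:q} shows that, for given $\sigma$ and $(k_i,a_i,b_i)$, the degree depends neither on this representative nor on $\EE$.

\subsection{Examples}\label{sect:examples}

\subsubsection{The quasisplit group in six variables over $\Q(\sqrt[3]2)$}
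This is the example of \cite[\S4.3]{Gro26}, with $G_\infty=U(3,3)\times\GL_6(\C)$. For generic base change and $(k,s)=(1,\frac12)$, $(2,\frac12)$, $(2,1)$, $(3,\frac12)$, formula \eqref{eq:q} gives the degrees $22$, $20$, $14$, $18$. So, of the degrees tabulated there for each of these pairs, only one can occur as the lowest degree of a residual representation.

\subsubsection{Vanishing central values}
Let $BC(\sigma)=\Pi_1$ be cuspidal, and suppose that $L(\frac12,\rho\times\Pi_1^\vee)=0$ in Cor.\ \ref{cor:generic}. Then the support attached to $\Pi_1\boxplus\rho[2]$ has no residual cohomology. The support attached to $\Pi_1[3]\boxplus\rho[2]$ does have it, provided that its infinitesimal character is regular. So in higher rank, residual classes may exist although one of the underlying rank-one Eisenstein series is holomorphic.

\subsubsection{The local conditions}
Let $E/F$ be a CM-extension, let $V_2$ be totally definite, and let $\sigma$ be the trivial representation of $G_2(\A_F)$. It is cuspidal, with $\psi(\sigma)=\mathbf 1[2]$. Let $\chi$ be a Hecke character of $E$, trivial on $\A_F^\times$, with archimedean components $(z/\bar z)^{\alpha_w}$, where $|\alpha_w|\geq3$. Condition (G) is void for the two supports below. Condition $({\rm L}_v)$ holds if $V_2$ is isotropic at $v$. Let $D$ be the set of the other finite places; for $v\in D$, the representation $\omega(\sigma_v)$ has degree $0$.

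For $\psi_\bb=\mathbf 1[2]\boxplus\chi[2]$ and $v\in D$, we have $d=0$, while $\ell$ is the order of the pole of $L(z,\chi_v^{-1})$ at $0$. So the support $\chi\nu^{1/2}\otimes\sigma$ of $G_4$ has residual cohomology, beginning in degree $2[F:\Q]$, if and only if $\chi_v\neq1$ for all $v\in D$.

For $\psi_\bb=\mathbf 1[4]\boxplus\chi[2]$ and $v\in D$, we have $d=\ell=0$ at both steps. So the support $\nu^{3/2}\otimes\chi\nu^{1/2}\otimes\sigma$, on the minimal parabolic subgroup of $G_6$, has residual cohomology for every such $\chi$. It begins in degree $4[F:\Q]$.

\begin{thebibliography}{AGIKMS24}

\bibitem[Ada-Joh87]{AJ} J. Adams, J. F. Johnson, Endoscopic groups and packets of non-tempered representations, {\it Compos. Math.} {\bf 64} (1987) 271--309

\bibitem[AMR18]{AMR} N. Arancibia, C. M\oe glin, D. Renard, Paquets d'Arthur des groupes classiques et unitaires, {\it Ann. Fac. Sci. Toulouse} {\bf 27} (2018) 1023--1105

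\bibitem[Art80]{Art80} J. Arthur, A trace formula for reductive groups II: applications of a truncation operator, {\it Compos. Math.} {\bf 40} (1980) 87--121

\bibitem[AGIKMS24]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin, {\it Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504

\bibitem[Ber-Lap24]{BL} J. Bernstein, E. Lapid, On the meromorphic continuation of Eisenstein series, {\it J. Amer. Math. Soc.} {\bf 37} (2024) 187--234

\bibitem[Bor-Wal00]{BW} A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed. (AMS, 2000)

\bibitem[Cas-Sha98]{CS} W. Casselman, F. Shahidi, On irreducibility of standard modules for generic representations, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 31} (1998) 561--589

\bibitem[Cha21]{Cha} K. Y. Chan, {\it Construction of simple quotients of Bernstein--Zelevinsky derivatives and highest derivative multisegments}, preprint (2021)

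\bibitem[Che-Zou21]{CZ} R. Chen, J. Zou, Arthur's multiplicity formula for even orthogonal and unitary groups, {\it J. Eur. Math. Soc.} {\bf 27}, 4769--4843; arXiv:2103.07956

\bibitem[CKT26]{CKT} L. Clozel, A. Kret, O. Ta\"ibi, {\it Invariance galoisienne des z\'eros centraux de fonctions $L$}, with an appendix by O. Ta\"ibi and J.-L. Waldspurger, arXiv:2602.09511

\bibitem[Fra-Sch98]{FS} J. Franke, J. Schwermer, A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups, {\it Math. Ann.} {\bf 311} (1998) 765--790

\bibitem[Gro13]{Gro13} H. Grobner, Residues of Eisenstein series and the automorphic cohomology of reductive groups, {\it Compos. Math.} {\bf 149} (2013) 1061--1090

\bibitem[Gro14]{Gro14} H. Grobner, A cohomological injectivity result for the residual automorphic spectrum of $\GL_n$, {\it Pacific J. Math.} {\bf 268} (2014) 33--46

\bibitem[Gro26]{Gro26} H. Grobner, {\it On the residual Eisenstein cohomology of unitary groups}, arXiv:2608.15947

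\bibitem[Hal26]{HD} C. Halleck-Dub\'e, {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750

\bibitem[Hir04]{Hir} K. Hiraga, On functoriality of Zelevinski involutions, {\it Compos. Math.} {\bf 140} (2004) 1625--1656

\bibitem[JLR99]{JLR} H. Jacquet, E. Lapid, J. Rogawski, Periods of automorphic forms, {\it J. Amer. Math. Soc.} {\bf 12} (1999) 173--240

\bibitem[Jac-Sha81]{JS} H. Jacquet, J. A. Shalika, On Euler products and the classification of automorphic representations I, II, {\it Amer. J. Math.} {\bf 103} (1981) 499--558, 777--815

\bibitem[JLZ13]{JLZ} D. Jiang, B. Liu, L. Zhang, Poles of certain residual Eisenstein series of classical groups, {\it Pacific J. Math.} {\bf 264} (2013) 83--123

\bibitem[Jia-Zha20]{JZ} D. Jiang, L. Zhang, Arthur parameters and cuspidal automorphic modules of classical groups, {\it Ann. Math.} {\bf 191} (2020) 739--827

\bibitem[KMSW14]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, {\it Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731

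\bibitem[Kna-Vog95]{KV} A. W. Knapp, D. A. Vogan Jr., {\it Cohomological induction and unitary representations} (Princeton Univ. Press, 1995)

\bibitem[Kre-Lap12]{KL} A. Kret, E. Lapid, Jacquet modules of ladder representations, {\it C. R. Math. Acad. Sci. Paris} {\bf 350} (2012) 937--940

\bibitem[Lap11]{Lap} E. Lapid, On Arthur's asymptotic inner product formula of truncated Eisenstein series, in: {\it On certain $L$-functions}, Clay Math. Proc. {\bf 13} (AMS, 2011) 309--331

\bibitem[Lap-M\'in16]{LM16} E. Lapid, A. M\'inguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field, {\it Selecta Math.} {\bf 22} (2016) 2347--2400

\bibitem[Lap-M\'in18]{LM18} E. Lapid, A. M\'inguez, Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field, {\it Adv. Math.} {\bf 339} (2018) 113--190

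\bibitem[M\oe08]{Moe08} C. M\oe glin, Formes automorphes de carr\'e int\'egrable non cuspidales, {\it Manuscripta Math.} {\bf 127} (2008) 411--467

\bibitem[M\oe10]{Moe10} C. M\oe glin, Holomorphie des op\'erateurs d'entrelacement normalis\'es \`a l'aide des param\`etres d'Arthur, {\it Pacific J. Math.} {\bf 244} (2010) 309--355

\bibitem[M\oe11]{Moe11} C. M\oe glin, Image des op\'erateurs d'entrelacements normalis\'es et p\^oles des s\'eries d'Eisenstein, {\it Adv. Math.} {\bf 228} (2011) 1068--1134

\bibitem[M\oe-Ren19]{MR} C. M\oe glin, D. Renard, Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques non quasi-d\'eploy\'es, {\it Pacific J. Math.} {\bf 299} (2019) 53--88

\bibitem[M\oe-Wal89]{MW89} C. M\oe glin, J.-L. Waldspurger, Le spectre r\'esiduel de $\GL(n)$, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 22} (1989) 605--674

\bibitem[M\oe-Wal95]{MW95} C. M\oe glin, J.-L. Waldspurger, {\it Spectral decomposition and Eisenstein series} (Cambridge Univ. Press, 1995)

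\bibitem[Mok15]{Mok} C. P. Mok, {\it Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. {\bf 235} (2015)

\bibitem[Mun26]{Mun} S. Mundy, {\it A vanishing theorem for residual Eisenstein cohomology}, arXiv:2603.12472

\bibitem[Nai-Pra21]{NP} A. N. Nair, D. Prasad, Cohomological representations for real reductive groups, {\it J. London Math. Soc.} {\bf 104} (2021) 1515--1571

\bibitem[Roh-Spe11]{RS} J. Rohlfs, B. Speh, Pseudo Eisenstein forms and the cohomology of arithmetic groups III: residual cohomology classes, in: {\it On certain $L$-functions}, Clay Math. Proc. {\bf 13} (AMS, 2011) 501--524

\bibitem[Sha10]{Sha} F. Shahidi, {\it Eisenstein series and automorphic $L$-functions}, Colloquium Publications {\bf 58} (AMS, 2010)

\bibitem[Vog-Zuc84]{VZ} D. A. Vogan Jr., G. J. Zuckerman, Unitary representations with non-zero cohomology, {\it Compos. Math.} {\bf 53} (1984) 51--90

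\bibitem[Xu17]{Xu} B. Xu, On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$, {\it Manuscripta Math.} {\bf 154} (2017) 441--502

\bibitem[Zel80]{Zel} A. V. Zelevinsky, Induced representations of reductive $p$-adic groups II, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 13} (1980) 165--210

\bibitem[Zyd22]{Zyd} M. Zydor, Periods of automorphic forms over reductive subgroups, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 55} (2022) 141--183

\end{thebibliography}
\end{document}
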